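\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\sg}{\Sigma}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp Bayesian Minimax Constants for Unconstrained Large Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Lee showed that the Bayesian minimax rate for a $p\times p$ normal covariance matrix with eigenvalues in $[\tau_1,\tau_2]$ is $\min(p/n,1)$ under the squared spectral norm. We find the leading constant. When $p\to\infty$ and $p=o(n)$, the Bayesian minimax risk is asymptotic to $8\tau_2^2p/n$ and the frequentist minimax risk to $4\tau_2^2p/n$. Thus the inverse-Wishart prior is asymptotically exactly minimax, and no prior can avoid a factor of two over the best estimator. When $p/n\ge(1-\tau_1/\tau_2)^2$, both risks are asymptotic to $(\tau_2-\tau_1)^2/4$. We also obtain the sharp constant under the Frobenius norm for all $p=o(n)$, and show that the two minimax risks are within a factor of four of each other over every compact class of positive definite matrices.
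\end{abstract}

\noindent Key words: Bayesian minimax risk; Inverse-Wishart prior; P-loss; Sharp constant; Spectral norm.

\section{Introduction}

Let $X_1,\dots,X_n$ be a sample from $N_p(0,\sg_0)$, where $p$ grows with $n$ and $\sg_0$ has no structure beyond bounds on its eigenvalues. A Bayesian analysis of these data reports a posterior distribution, and one would like to know how close to $\sg_0$ the best possible posterior can be.

The frequentist rates are well understood. Ma and Wu \cite{MW} found them for all unitarily invariant norms, and Ma, Verchand and Samworth \cite{MVS} found the minimax quantiles under the spectral norm. Structured classes are treated in \cite{CZZ}. These minimax results hold up to constant factors. For the sample covariance matrix itself, error bounds with optimal constants are available \cite{DS,Han}, but they do not exclude a better estimator.

On the Bayesian side, Gao and Zhou \cite{GZ} studied posterior asymptotics for unconstrained matrices. Lee and Lee \cite{LL} regarded a prior as a decision rule and measured it by its expected posterior loss, the P-risk. Their main theorem gives the Bayesian minimax rate $\min(p/n,1)$ under the squared spectral norm. Under the squared Frobenius norm they obtained matching bounds for $p\le\sqrt n$. The framework was later applied to structured matrices \cite{LL2,LLL1,LLL2}.

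The P-risk lower bounds in this literature are deduced from frequentist ones. They therefore cannot tell whether a posterior must be worse than a point estimator. An inverse-Wishart posterior pays both for the error of its centre and for its own spread. A carefully designed prior, perhaps a discrete one, might conceivably avoid the second cost.

We show that it cannot. For $p=o(n)$ the minimax P-risk under the spectral norm is $(8+o(1))\tau_2^2p/n$, where $\tau_2$ is the upper bound on the eigenvalues. This is twice the frequentist minimax risk, whose exact constant also appears to be new. The lower bound holds for all priors and needs no condition such as $p^3=o(n)$. We also find the constant when $p/n$ is large, prove the same factor of two for the Frobenius norm, and compare the two minimax risks over arbitrary compact classes.

Section \ref{sec:prel} fixes the model and the notation. Section \ref{sec:main} states the results, and Section \ref{sec:disc} describes what remains open. The proofs are in the appendices.

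\section{Preliminaries}\label{sec:prel}

\subsection{The Model and the Inverse-Wishart Prior}
We observe $\bfX_n=(X_1,\dots,X_n)$ with
\begin{equation}\label{model}
X_1,\dots,X_n\overset{iid}{\sim}N_p(0,\sg_0),
\end{equation}
and write $S=n^{-1}\sum_iX_iX_i^T$. Except in Section \ref{sec:general}, $p=p_n\to\infty$ as $n\to\infty$. For $\nu>p-1$ and $A\succ0$, the prior $IW_p(\nu,A)$ has density proportional to $\det(\sg)^{-(\nu+p+1)/2}\exp\{-\tr(A\sg^{-1})/2\}$. Its posterior is $IW_p(n+\nu,nS+A)$.

\subsection{Matrix Norms and Notations}
The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The space $\bbS$ of symmetric $p\times p$ matrices carries the inner product $\ip AB=\tr(AB)$ and the positive semidefinite order $\preceq$. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if the ratio eventually lies between two positive constants. The letter $C$ denotes an absolute constant that may change from line to line.

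\subsection{A Class of Covariance Matrices}
Let $\cC_p$ be the set of positive definite matrices in $\bbS$. For $0\le\tau_1<\tau_2$, put
\[
\cC(\tau_1,\tau_2)=\{\sg\in\cC_p:\tau_1I\preceq\sg\preceq\tau_2I\}.
\]
The bounds may depend on $n$, and $\tau_1=0$ is allowed. The results are expressed through
\[
\delta=\sqrt{p/n},\qquad h=1-\tau_1/\tau_2\in(0,1].
\]

\subsection{Bayesian and Frequentist Minimax Risks}
Let $\Pi_n$ be the class of all priors on $\cC_p$, proper or improper, whose posterior is almost surely proper. A prior may depend on $n,p,\tau_1,\tau_2$, but not on the data. Following \cite{LL}, define
\[
\cB_n=\inf_{\pi\in\Pi_n}\sup_{\sg_0\in\cC(\tau_1,\tau_2)}\E_{\sg_0}\E^\pi(\|\sg-\sg_0\|^2\mid\bfX_n),
\qquad
\cM_n=\inf_{\hat\sg}\sup_{\sg_0\in\cC(\tau_1,\tau_2)}\E_{\sg_0}\|\hat\sg-\sg_0\|^2 .
\]
The double expectation in $\cB_n$ is the P-risk of $\pi$ at $\sg_0$. Let $\cB_n^F$ and $\cM_n^F$ be the same quantities for the Frobenius norm. Jensen's inequality for the posterior mean gives $\cM_n\le\cB_n$ and $\cM_n^F\le\cB_n^F$.

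\section{Bayesian Minimax Risks under Matrix Norms}\label{sec:main}

\subsection{Bayesian Minimax Risk under Spectral Norm}

The following is the main result.

\begin{theorem}\label{thm:spec}
Consider the model \eqref{model} with $n,p\to\infty$.
\begin{enumerate}
\item[(i)] If $\delta/h\to0$, then
\[
\cB_n\sim8\,\tau_2^2\,\frac pn,\qquad \cM_n\sim4\,\tau_2^2\,\frac pn .
\]
The first value is attained by every prior $IW_p(\nu_n,A_n)$ with $\nu_n+\|A_n\|/\tau_2=o(\sqrt{np})$, for instance $IW_p(p,\tau_2I)$. The second is attained by $S$.
\item[(ii)] If $\liminf\delta/h\ge1$, then
\[
\cB_n\sim\cM_n\sim(\tau_2-\tau_1)^2/4,
\]
and this value is attained by the point mass at $\frac12(\tau_1+\tau_2)I$.
\item[(iii)] In all cases $\cB_n\asymp\cM_n\asymp\min\{\tau_2^2p/n,\ (\tau_2-\tau_1)^2\}$, with absolute constants.
\end{enumerate}
\end{theorem}

For fixed $\tau_1<\tau_2$, part (iii) is the rate in Theorem 3.1 of \cite{LL}. Part (i) then covers every case in which the risk tends to zero, and part (ii) covers every case with $p\ge n$.

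\begin{remark}
The main work is the lower bound for $\cB_n$ in (i), and its plan is as follows. We draw $\sg_0$ from a smooth distribution and integrate by parts, as in the van Trees inequality \cite{GL} and the Stein--Haff identity \cite{Haff}. We then integrate by parts a second time, in $S$. This second step is available because every posterior is an exponential family in $S$, and it produces the factor of two. We apply both steps to a resolvent of the error matrix $Z$, as in the standard derivation of the semicircle law. The obstacle is that the posterior bias of an arbitrary prior is unknown. We overcome it by using the matrix logarithm of the conditional mean of the resolvent as the test function. To leading order the bias then enters only through its trace, which cancels between $Z$ and $-Z$.
\end{remark}

\subsection{Bayesian Minimax Risk under Frobenius Norm}

Theorem 3.5 of \cite{LL} gives the rate $p^2/n$ when $p\le\sqrt n$. For fixed $\tau_1<\tau_2$, the next theorem gives the constant for all $p=o(n)$.

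\begin{theorem}\label{thm:fro}
Consider the model \eqref{model} with $n,p\to\infty$. If $\delta/h\to0$, then
\[
\cB_n^F\sim2\,\tau_2^2\,\frac{p^2}n,\qquad\cM_n^F\sim\tau_2^2\,\frac{p^2}n .
\]
These values are attained by the priors and the estimator in Theorem \ref{thm:spec}(i).
\end{theorem}

The frequentist half is a bound of van Trees type. The new content is the lower bound for $\cB_n^F$.

\subsection{Bayesian Minimax Risk over General Classes}\label{sec:general}

Lee and Lee remark that the Bayesian and frequentist minimax rates agree in most cases. Over compact classes they always agree.

\begin{theorem}\label{thm:general}
Fix $n$, $p$, a nonempty compact set $\cC^*\subset\cC_p$ and a matrix norm $\|\cdot\|_*$. There is a proper prior $\pi$ supported in $\cC^*$ such that
\[
\sup_{\sg_0\in\cC^*}\E_{\sg_0}\E^\pi(\|\sg-\sg_0\|_*^2\mid\bfX_n)\le4\inf_{\hat\sg}\sup_{\sg_0\in\cC^*}\E_{\sg_0}\|\hat\sg-\sg_0\|_*^2 .
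\]
For the Frobenius norm, $4$ can be replaced by $2$.
\end{theorem}

By Theorem \ref{thm:fro}, the Frobenius factor $2$ cannot be lowered. Theorem \ref{thm:general} applies to banded, bandable and sparse classes whose eigenvalues are bounded away from $0$ and $\infty$. For banded and bandable classes, \cite{LLL1,LLL2} obtained optimal or nearly optimal P-risk rates by post-processing a posterior. The theorem shows that an ordinary prior is rate optimal, although it does not construct one.

\section{Discussion}\label{sec:disc}

When $p=o(n)$, the inverse-Wishart prior cannot be improved even in the leading constant, and reporting a posterior doubles the minimax risk. When $p/n\ge h^2$, the data are of no use in the worst case and the factor disappears.

We have not found the constant in the intermediate range, where $\delta/h$ has a limit in $(0,1)$. There we have only Theorem \ref{thm:spec}(iii) and, for $\tau_1>0$, the bounds $\cM_n\le\cB_n\le4\cM_n$. Nor do we claim that the threshold $1$ in part (ii) is the smallest possible.

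\appendix

\section{Proof of Theorem \ref{thm:spec}}

The theorem follows from two lower bounds and one upper bound.

\begin{theorem}\label{thm:LB1}
If $p\to\infty$ and $\delta/h\to0$, then $\cB_n\ge(8-o(1))\tau_2^2\delta^2$ and $\cM_n\ge(4-o(1))\tau_2^2\delta^2$.
\end{theorem}

\begin{theorem}\label{thm:LB2}
If $p\to\infty$, then $\cM_n\ge(1-o(1))\,\tau_2^2\min(h,\delta)^2/4$.
\end{theorem}

\begin{theorem}\label{thm:UB}
Let $\pi=IW_p(\nu,A)$, $\zeta=(\nu+\|A\|/\tau_2)/n$ and $r=p^{-1/2}+\delta^{1/2}+\zeta/\delta$. Suppose that $n\ge40$, $2\le p\le n/2$ and $\zeta\le2\delta$. For every $\sg_0\in\cC(0,\tau_2)$,
\begin{align*}
\E_{\sg_0}\E^\pi(\|\sg-\sg_0\|^2\mid\bfX_n)&\le(\sqrt8+Cr)^2\tau_2^2\delta^2, &
\E_{\sg_0}\|S-\sg_0\|^2&\le(2+Cr)^2\tau_2^2\delta^2,\\
\E_{\sg_0}\E^\pi(\|\sg-\sg_0\|_F^2\mid\bfX_n)&\le(\sqrt2+Cr)^2\tau_2^2p\delta^2, &
\E_{\sg_0}\|S-\sg_0\|_F^2&\le(1+1/p)\tau_2^2p\delta^2 .
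\end{align*}
\end{theorem}

Part (i) follows from Theorems \ref{thm:LB1} and \ref{thm:UB}. The point mass at $\frac12(\tau_1+\tau_2)I$ has P-risk at most $\tau_2^2h^2/4$, so Theorem \ref{thm:LB2} gives (ii) and the lower bound in (iii). For the upper bound in (iii), use the better of this point mass and $IW_p(p,\tau_2I)$ when $p\le n/2$, and the point mass when $p>n/2$.

We use the following standard facts. Let $G$ be a $p\times n$ matrix of independent $N(0,1)$ entries, with $2\le p\le n$ and singular values $s_i(G)$. For $t>0$,
\begin{equation}\label{DS}
\mathbb P\Big(\max_i|s_i(G)-\sqrt n|>\sqrt p+t\Big)\le2e^{-t^2/2}
\end{equation}
by \cite[Theorem II.13]{DS}. If also $p\le n/2$, then \cite[Proposition A.3]{HMT} gives $\mathbb P(\min_is_i(G)\le\sqrt n/t)\le(2e/t)^{n-p+1}$. Hence
\begin{equation}\label{invmom}
\E\|(GG^T/n)^{-1}\|^8\le C\qquad(n\ge40,\ p\le n/2).
\end{equation}
Finally, let $A,B\in\bbS$ have eigenpairs $(a_i,u_i)$ and $(b_j,v_j)$. If a real function $f$ is $L$-Lipschitz on an interval containing both spectra, then
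\begin{equation}\label{lip}
\|f(A)-f(B)\|_F^2=\sum_{i,j}(f(a_i)-f(b_j))^2(u_i^Tv_j)^2\le L^2\|A-B\|_F^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:LB1}}

Let $(E_\alpha)$ be the orthonormal basis of $\bbS$ formed by $e_ie_i^T$ and $(e_ie_j^T+e_je_i^T)/\sqrt2$, $i<j$. For a map $F:\bbS\to\bbS$, put $\dv F=\sum_\alpha\ip{E_\alpha}{\partial_{E_\alpha}F}$. Direct calculation shows that, for every square matrix $B$,
\begin{equation}\label{basis}
\sum_\alpha E_\alpha BE_\alpha=\tfrac12\{B^T+(\tr B)I\}.
\end{equation}

The first lemma is an inequality for an arbitrary random matrix. Fix $\eps\in(0,1)$, and set $K=\eps^{-2}$ and $\eta=\frac\eps2e^{-K/\eps}$. For $Z\in\bbS$ define
\[
\lambda=\|Z\|+\eps,\qquad Q=(\lambda I-Z)^{-1},\qquad\chi=e^{-K\lambda},\qquad R(Z)=\chi Q+\eta I .
\]
The map $R$ is locally Lipschitz, and
\begin{equation}\label{Rbounds}
(2\lambda)^{-1}I\preceq Q\preceq\eps^{-1}I,\qquad\eta I\preceq R\preceq(\eps^{-1}+\eta)I .
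\end{equation}
For $M\succ0$, the derivative of the matrix logarithm at $M$ is
\[
\cL_M(H)=\int_0^\infty T_tHT_t\,dt,\qquad T_t=(M+tI)^{-1}.
\]
This map preserves $\preceq$. It satisfies $\tr\cL_M(H)=\tr(M^{-1}H)$ and $\|\cL_M(H)\|_F\le\|M^{-1}\|\|H\|_F$. If $H$ commutes with $M$, then $\cL_M(H)=M^{-1}H$.

\begin{lemma}\label{lem:key}
Let $Z$ be a bounded random element of $\bbS$ with a Lebesgue density. Put $M=\E R(Z)$, $\cL=\cL_M$ and $\bar\lambda=\E\|Z\|+\eps$. For $\kappa\in\{1,2\}$ define
\[
D_\kappa=\frac1p\,\E\ip{Z-\E Z}{\cL R(Z)}-\frac{2\kappa}{p^2}\,\E\dv(\cL\circ R)(Z).
\]
Then
\[
D_\kappa\le\bar\lambda-\frac{\tr\E Z}p-2\sqrt\kappa+\eps\bar\lambda(4+\bar\lambda)+\frac8{\eps^2p}.
\]
\end{lemma}

\begin{proof}
Write
\[
N=\E(\chi Q)=M-\eta I,\qquad a=\E\chi,\qquad m=p^{-1}\tr M^{-1},\qquad\beta=\eta\|M^{-1}\|\le1 .
\]

\emph{Step 1: two preliminary bounds.} By \eqref{Rbounds} and the convexity of $x\mapsto e^{-Kx}/x$ on $(0,\infty)$,
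\begin{equation}\label{Minv}
\|M^{-1}\|\le2\bar\lambda e^{K\bar\lambda}.
\end{equation}
If $\bar\lambda\le1/\eps$, this gives $\beta\le\eps\bar\lambda$. If $\bar\lambda>1/\eps$, the same bound follows from $\beta\le1$.

Let $u=p^{-1}\chi\tr(M^{-1}Q)\ge0$. Then $\E u=p^{-1}\tr(M^{-1}N)\le1$. By \eqref{Rbounds} and \eqref{Minv}, $u\le2\bar\lambda\eps^{-1}e^{-K(\lambda-\bar\lambda)}$. Since $xe^{-Kx}\le1/(eK)$,
\begin{equation}\label{ulambda}
\E(u\lambda)=\bar\lambda\,\E u+\E\{u(\lambda-\bar\lambda)\}\le(1+\eps)\bar\lambda .
\end{equation}

\emph{Step 2: the first term of $D_\kappa$.} For $T\in\bbS$, work in an eigenbasis of $Q$, with eigenvalues $q_i>0$. Then
\[
\tr(Q^{-1}TQT)=\sum_{i,j}T_{ij}^2\,\frac12\Big(\frac{q_i}{q_j}+\frac{q_j}{q_i}\Big)\ge\tr T^2 .
\]
Taking $T=T_t$ and integrating over $t$ gives $\ip{Q^{-1}}{\cL Q}\ge\tr M^{-1}=pm$. We have $Z=\lambda I-Q^{-1}$ and $\cL N=I-\eta M^{-1}$. The constant $\eta I$ in $R$ does not contribute to the first term of $D_\kappa$. Therefore
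\begin{align}
\frac1p\E\ip{Z-\E Z}{\cL R}
&=\E(u\lambda)-\frac1p\E\{\chi\ip{Q^{-1}}{\cL Q}\}-\frac1p\ip{\E Z}{I-\eta M^{-1}}\nonumber\\
&\le(1+\eps+\beta)\bar\lambda-am-\frac{\tr\E Z}p .\label{first}
\end{align}

\emph{Step 3: the second term of $D_\kappa$.} For almost every $Z$, the function $\lambda$ is differentiable with $\|\nabla\lambda\|_F\le1$, and
\[
\partial_HR=\chi\,QHQ-\chi\ip{\nabla\lambda}H(Q^2+KQ).
\]
Apply \eqref{basis} with $B=T_tQ$ to obtain
\[
\dv(\cL\circ R)=\frac\chi2\int_0^\infty\big[\{\tr(T_tQ)\}^2+\tr\{(T_tQ)^2\}\big]dt-\chi\ip{\nabla\lambda}{\cL(Q^2+KQ)} .
\]
Here $\tr\{(T_tQ)^2\}=\|T_t^{1/2}QT_t^{1/2}\|_F^2\ge0$. Also $0\preceq Q^2+KQ\preceq2KQ$, and the Frobenius norm of a positive semidefinite matrix is at most its trace. So the last term is at most $2Kpu$ in absolute value.

By the Cauchy--Schwarz inequality, $\E[\chi\{\tr(T_tQ)\}^2]\ge\{\tr(T_tN)\}^2/a$. Since $N\succeq(1-\beta)M$, Jensen's inequality over the eigenvalues of $M^{-1}$ gives
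\[
\tr(T_tN)\ge(1-\beta)\tr(I+tM^{-1})^{-1}\ge\frac{(1-\beta)p}{1+tm}.
\]
Integrating over $t$,
\begin{equation}\label{second}
\E\dv(\cL\circ R)\ge\frac{(1-\beta)^2p^2}{2am}-2Kp .
\end{equation}

\emph{Step 4.} Combine \eqref{first} and \eqref{second}, and use
\[
am+\frac{\kappa(1-\beta)^2}{am}\ge2\sqrt\kappa\,(1-\beta).
\]
The lemma follows from $\beta\le\eps\bar\lambda$ and $1+2\sqrt\kappa<4$.
\end{proof}

We next choose a distribution for the true parameter. Assume $\delta/h\to0$ and put $\rho=\sqrt{\delta h}$. Then $\rho\to0$ and $\delta/\rho\to0$, and $\rho\le h/8$ for large $n$. All risks scale with $\tau_2^2$ when the data are rescaled, so we may assume $\tau_2=1/(1-\rho)$. In particular $\tau_2\to1$.

Let $\om_0=\sg_0^{-1}=I+\rho W$, where $W\in\bbS$ has density proportional to
\[
\det(I-W^2)^k\,1\{\|W\|<1\},\qquad k=3(p+1)/2 .
\]
Then $\sg_0\in\cC(\tau_1,\tau_2)$ and $\|\sg_0-I\|\le2\rho$. Given $\sg_0$, draw the data from \eqref{model}. Given the data, draw $\sg$ from the posterior under a prior $\pi$, and put $\om=\sg^{-1}$.

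From now on $\E$ refers to this joint law, $\E_S$ is conditional expectation given $S$, and $\wt Y=Y-\E_SY$. The matrices $\sg$ and $\sg_0$ are independent given $S$. Set
\[
U=\om/\delta,\qquad U_0=\om_0/\delta .
\]

\begin{lemma}\label{lem:ibp}
For large $n$ there are symmetric matrices $\Delta=\Delta(\om_0,S)$ and $\Gamma=\Gamma(S)$, not depending on $\pi$, with the following properties.
\begin{enumerate}
\item[(a)] $\E\|\Delta\|_F^2=o(p)$, $\E\|\Gamma\|_F^2=o(p)$ and $\E\|\wt\sg_0+\wt\om_0\|_F^2=o(p\delta^2)$.
\item[(b)] For every locally Lipschitz $F:\bbS\to\bbS$,
\[
\E_S\ip{\wt U_0+\Delta}{F(U_0)}=\frac2p\,\E_S\dv F(U_0).
\]
\item[(c)] Suppose that $\pi$ has compact support in $\cC_p$. Let $T=T(\sg,\sg_0)$ take values in a compact convex subset of $\bbS$, and let $\Psi$ be a $C^1$ map from a neighbourhood of that set into $\bbS$. With $M=\E_ST$,
\[
\E\ip{\wt U+\wt U_0}{D\Psi(M)[T]}=\E\ip\Gamma{\Psi(M)}.
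\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Fisher information of $\om_0$.} Since $k\ge3$, the density of $W$ is $C^2$ on $\bbS$ with compact support. Its score is $k(P_+-P_-)$, where $P_\pm=(I\pm W)^{-1}$. Let $J=k^2\E\|P_+-P_-\|_F^2$, which is finite. Integration by parts and \eqref{basis} give
\[
J=\frac k2\sum_\pm\E\{(\tr P_\pm)^2+\tr P_\pm^2\}\le\frac{k(p+1)}2\,\E\tr(P_+^2+P_-^2).
\]
Checking on eigenvalues shows that $P_+^2+P_-^2\preceq\frac32(P_+-P_-)^2+2I$. Thus $J\le J/2+kp(p+1)$, and so $J\le12p^3$. If $w$ is the density of $\om_0$ and $s=\nabla\log w(\om_0)$, then
\begin{equation}\label{fisher}
\E\|s\|_F^2\le12p^3/\rho^2 .
\end{equation}

\emph{Step 2: integration by parts in $\om_0$.} The joint density of $(\om_0,S)$ is proportional to
\begin{equation}\label{joint}
w(\om_0)\det(\om_0)^{n/2}\det(S)^{(n-p-1)/2}e^{-n\ip{\om_0}S/2}.
\end{equation}
The conditional density of $\om_0$ given $S$ is $C^1$ with compact support, and its score is $\xi=s+\frac n2(\sg_0-S)$. Hence, for locally Lipschitz $F$,
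\begin{equation}\label{stein}
\E_S\dv F(\om_0)=-\E_S\ip\xi{F(\om_0)}.
\end{equation}
In particular $\E_S\xi=0$, so $\xi=\wt s+\frac n2\wt\sg_0$. Define
\[
\Delta=-\frac1\delta\Big(\frac2n\wt s+\wt\sg_0+\wt\om_0\Big).
\]
Then $\wt U_0+\Delta=-2\xi/(n\delta)$. Since $2\delta/p=2/(n\delta)$, (b) is \eqref{stein} written in the variable $U_0$.

The function $x+1/x$ is $3\rho$-Lipschitz on $[1/(1+\rho),1/(1-\rho)]$. Apply \eqref{lip} to two conditionally independent copies of $\sg_0$ to get
\[
\E\|\wt\sg_0+\wt\om_0\|_F^2\le9\rho^2\,\E\|\wt\sg_0\|_F^2\le9\rho^2\,\E\|S-\sg_0\|_F^2\le C\rho^2p\delta^2 .
\]
Together with \eqref{fisher}, this gives $\E\|\Delta\|_F^2\le Cp(\delta^2/\rho^2+\rho^2)=o(p)$.

\emph{Step 3: the marginal score of $S$.} Let $g$ be the marginal density of $S$, and define $\Gamma=\frac2{n\delta}\nabla\log g(S)$. By \eqref{joint},
\[
\nabla\log g=\tfrac{n-p-1}2S^{-1}-\tfrac n2\E_S\om_0 .
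\]
For an arbitrary square matrix $B$, the map $F(\om_0)=\frac12(B\om_0+\om_0B^T)$ has divergence $\frac{p+1}2\tr B$. So \eqref{stein} gives $\E_S(\om_0\xi)=-\frac{p+1}2I$, that is,
\[
\tfrac n2(\E_S\om_0)S=\tfrac{n+p+1}2I+\E_S(\om_0s).
\]
It follows that
\[
\nabla\log g=-\E_S\big[\{(p+1)I+\om_0s\}S^{-1}\big].
\]
By \eqref{invmom}, $\E(\|S^{-1}\|^2\mid\om_0)\le C$. Jensen's inequality and \eqref{fisher} now yield $\E\|\nabla\log g\|_F^2\le Cp^3/\rho^2$. Hence $\E\|\Gamma\|_F^2\le Cp\delta^2/\rho^2=o(p)$, which completes (a).

\emph{Step 4: integration by parts in $S$.} The conditional law of $(\om,\om_0)$ given $S$ is proportional to $e^{-n\ip S{\om+\om_0}/2}$ times a compactly supported finite measure that does not depend on $S$. This formula defines $M(S)$ as a smooth function on all of $\bbS$, with bounded derivative
\[
\partial_HM=-\frac{n\delta}2\,\E_S\{\ip H{\wt U+\wt U_0}\,T\}.
\]
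Consequently
\[
\dv(\Psi\circ M)=-\frac{n\delta}2\,\E_S\ip{\wt U+\wt U_0}{D\Psi(M)[T]}.
\]
For $n\ge p+4$, the density $g$, extended by zero outside $\cC_p$, is $C^1$ on $\bbS$. Both $g$ and $\nabla g$ decay exponentially. Thus $\E\dv(\Psi\circ M)=-\E\ip{\nabla\log g}{\Psi(M)}$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LB1}]
We treat priors ($\kappa=2$) and estimators ($\kappa=1$) together. Suppose that, along a subsequence, there are priors or estimators with maximum risk at most $c^2\delta^2$, for a constant $c<2\sqrt\kappa$. We derive a contradiction.

\emph{Step 1: localization.} Let $\cK=\{\sg\in\bbS:\|\sg-I\|\le4\rho\}\subset\cC_p$ and $\ell=\|\sg-\sg_0\|$. Then $\ell\le6\rho$ on $\cK$, and $\ell\ge2\rho$ off $\cK$.

For a prior $\pi$ we have $\pi(\cK)>0$ for large $n$, since otherwise its P-risk at these $\sg_0$ would be at least $4\rho^2\gg\delta^2$. Also $\pi(\cK)<\infty$, because the posterior is proper and the likelihood is bounded below on $\cK$. Let $\pi'=\pi(\cdot\mid\cK)$. For fixed $\sg_0$ and $S$, and $j=1,2$,
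\[
\E^{\pi'}(\ell^j\mid S)\le\E^\pi(\ell^j\mid S)+(6\rho)^j\pi(\cK^c\mid S),
\qquad
\pi(\cK^c\mid S)\le\frac{\E^\pi(\ell^2\mid S)}{4\rho^2}.
\]
Replace $\pi$ by $\pi'$. Since $\delta/\rho\to0$, we then have $\E\ell\le(c+o(1))\delta$ and $\E\ell^2\le10c^2\delta^2$.

For an estimator, convexity of the loss and sufficiency allow us to assume that it is symmetric and a function of $S$. Replacing it by $I$ whenever it lies outside $\cK$ does not increase $\ell$. Call the result $\sg$, and put $U=\sg^{-1}/\delta$.

In both cases let $Z=U-U_0$. Since $\om-\om_0=\om(\sg_0-\sg)\om_0$, we have $\|Z\|\le\frac{1+\rho}{1-4\rho}\,\ell/\delta$. Hence
\begin{equation}\label{Zmom}
\E\|Z\|\le c+o(1),\qquad\E\|Z\|^2\le C .
\end{equation}
Given $S$, the matrix $Z$ is bounded and has a density.

\emph{Step 2: $D_\kappa$ is small on average.} Fix $\eps\in(0,1)$ and $\sigma\in\{1,-1\}$. Let $M=\E_SR(\sigma Z)$ and $\cL=\cL_M$. Let $D^\sigma(S)$ be the quantity $D_\kappa$ of Lemma \ref{lem:key} for the conditional law of $\sigma Z$ given $S$.

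Put $Y=\wt U+\wt U_0$ if $\kappa=2$, and $Y=0$ if $\kappa=1$. In both cases $\wt Z=Y-\kappa\wt U_0$. Apply Lemma \ref{lem:ibp}(b) with $S$ and $U$ held fixed and $F(U_0)=\cL R(\sigma(U-U_0))$. This gives
\[
\E_S\ip{\wt U_0+\Delta}{\cL R(\sigma Z)}=-\frac{2\sigma}p\,\E_S\dv(\cL\circ R)(\sigma Z).
\]
Substituting into the definition of $D_\kappa$, the divergence terms cancel:
\[
D^\sigma(S)=\frac\sigma p\,\E_S\ip{Y+\kappa\Delta}{\cL R(\sigma Z)}.
\]
When $\kappa=2$, Lemma \ref{lem:ibp}(c) with $T=R(\sigma Z)$ and $\Psi=\log$ gives
\[
\E\ip Y{\cL R(\sigma Z)}=\E\ip\Gamma{\log M}.
\]
By \eqref{Rbounds}, both $\|\log M\|_F$ and $\|\cL R(\sigma Z)\|_F$ are at most $C_\eps\sqrt p$, where $C_\eps$ depends only on $\eps$. Lemma \ref{lem:ibp}(a) and the Cauchy--Schwarz inequality now show that $\E D^\sigma(S)\to0$.

\emph{Step 3: conclusion.} Apply Lemma \ref{lem:key} conditionally on $S$, take expectations, and average over $\sigma=\pm1$. The terms $\sigma\tr\E_SZ/p$ cancel. With $\bar\lambda=\E_S\|Z\|+\eps$, we obtain
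\[
2\sqrt\kappa\le\E\bar\lambda+\eps\,\E\{\bar\lambda(4+\bar\lambda)\}+o(1)\le c+C\eps+o(1),
\]
where the second inequality uses \eqref{Zmom}. Letting $n\to\infty$ and then $\eps\to0$ contradicts $c<2\sqrt\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LB2}}

As in \cite{LL}, we use a random rank-one perturbation and a second moment computation. We take the perturbation up to the threshold of Baik, Ben Arous and P\'ech\'e \cite{BBP} and bound the posterior overlap, in the spirit of \cite{BMVVX}.

\begin{proof}[Proof of Theorem \ref{thm:LB2}]
Assume $\tau_2=1$. Fix $\eps\in(0,1)$ and put $\theta=(1-\eps)\min(h,\delta)$. For a unit vector $u$, let $\sg_u=I-\theta uu^T\in\cC(\tau_1,\tau_2)$. Draw $u$ uniformly from the sphere and the data from $N_p(0,\sg_u)$. Let $u'$ be a conditionally independent copy of $u$ given the data. The pairs $(u,\bfX_n)$ and $(u',\bfX_n)$ have the same law, so every estimator satisfies
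\begin{equation}\label{replica}
2\,\E\|\hat\sg-\sg_u\|\ge\E\|\sg_u-\sg_{u'}\|=\theta\,\E\sqrt{1-(u^Tu')^2}\ge\theta\{1-\E(u^Tu')^2\}.
\end{equation}

Let $L_u$ be the likelihood ratio of $\sg_u$ against $I$, and let $\E_0$ be expectation under $I$. The matrix $P=\E(uu^T\mid\bfX_n)$ satisfies $\|P\|_F\le1$. Writing $du$ for the uniform distribution,
\[
\E(u^Tu')^2=\E\|P\|_F^2\le\E\|P\|_F=\E_0\Big\|\int uu^TL_u\,du\Big\|_F\le\Big\{\iint(u^Tv)^2\,\E_0(L_uL_v)\,du\,dv\Big\}^{1/2}.
\]
Put $x=(u^Tv)^2$. A Gaussian integral, Bernoulli's inequality and $n\theta^2\le(1-\eps)p$ give
\[
\E_0(L_uL_v)=\det(\sg_u+\sg_v-\sg_u\sg_v)^{-n/2}=(1-\theta^2x)^{-n/2}\le(1-x)^{-(1-\eps)p/2}.
\]
For independent uniform $u$ and $v$, the variable $x$ has the $\mathrm{Beta}(\frac12,\frac{p-1}2)$ distribution. For large $p$ the double integral is therefore at most
\[
\mathrm B\big(\tfrac32,\tfrac{\eps p-1}2\big)\big/\mathrm B\big(\tfrac12,\tfrac{p-1}2\big)=O(1/p).
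\]
By \eqref{replica} and Jensen's inequality, $\cM_n\ge(1-o(1))\theta^2/4$. Now let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:UB}}

\begin{proof}[Proof of Theorem \ref{thm:UB}]
Assume $\tau_2=1$, and write $|Y|_j=(\E\|Y\|^j)^{1/j}$. Let $G$ and $H$ be $p\times n$ standard Gaussian matrices and let $V'\sim W_p(\nu,I)$, all independent. We may represent the sample covariance matrix and the posterior draw as
\begin{gather*}
S=\sg_0^{1/2}GG^T\sg_0^{1/2}/n,\qquad\sg=B^{1/2}V^{-1}B^{1/2},\\
B=S+A/n,\qquad V=(HH^T+V')/n .
\end{gather*}
The bounds for $S$ follow from \eqref{DS} and $\E\|GG^T-nI\|_F^2=np(p+1)$.

Adding an independent Wishart matrix to $V'$ gives a Wishart matrix with $\lceil\nu\rceil+p\le4\nu$ degrees of freedom. So \eqref{DS} yields $|V'|_8\le C\nu$. With \eqref{DS} and \eqref{invmom}, we get
\[
|V-I|_8+|B-\sg_0|_8\le C\delta,\qquad|V^{-1}|_8\le C .
\]
The identity $V^{-1}=I-(V-I)+(V-I)V^{-1}(V-I)$ gives
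\begin{equation}\label{expand}
\sg-\sg_0=\frac1n\sg_0^{1/2}(GG^T-HH^T)\sg_0^{1/2}+\mathcal E,
\end{equation}
where
\begin{align*}
\mathcal E={}&\frac1n\big(A-\sg_0^{1/2}V'\sg_0^{1/2}\big)+B^{1/2}(V-I)V^{-1}(V-I)B^{1/2}\\
&+\sg_0^{1/2}(V-I)\sg_0^{1/2}-B^{1/2}(V-I)B^{1/2}.
\end{align*}
We have $\|B^{1/2}-\sg_0^{1/2}\|\le\|B-\sg_0\|^{1/2}$ by \cite[Theorem X.1.1]{Bhatia}. H\"older's inequality then shows that $|\mathcal E|_2\le C(\zeta+\delta^{3/2})$. The Frobenius bound follows from \eqref{expand}, because $\|\mathcal E\|_F\le\sqrt p\|\mathcal E\|$ and $\E\|GG^T-HH^T\|_F^2=2np(p+1)$.

For the spectral norm, note that $G_1=(G+H)/\sqrt2$ and $G_2=(G-H)/\sqrt2$ are independent standard Gaussian matrices, and
\[
Y:=GG^T-HH^T=G_1G_2^T+G_2G_1^T .
\]
Condition on $G_1$. Then $v\mapsto v^TYv$ is a centred Gaussian process on the unit sphere. Its increments have variance
\[
4\|(vv^T-ww^T)G_1\|_F^2\le8\|G_1\|^2\{1-(v^Tw)^2\}\le8\|G_1\|^2\|v-w\|_2^2 .
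\]
Compare it with $v\mapsto\sqrt8\|G_1\|z^Tv$, where $z\sim N_p(0,I)$. The Sudakov--Fernique inequality gives $\E\{\lambda_{\max}(\pm Y)\mid G_1\}\le\sqrt{8p}\,\|G_1\|$.

Each of $\lambda_{\max}(\pm Y)$ is $2\|G_1\|$-Lipschitz in $G_2$. By the Gaussian Poincar\'e inequality, its conditional variance is at most $4\|G_1\|^2$. Therefore
\[
|Y|_2\le(\sqrt{8p}+4)\,|G_1|_2\le(\sqrt{8p}+4)(\sqrt n+\sqrt p+C).
\]
Substituting into \eqref{expand} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:fro}}

\begin{proof}
The upper bounds are in Theorem \ref{thm:UB}. For the lower bounds we use the setting of Lemma \ref{lem:ibp}.

Part (b) of that lemma with $F(U_0)=\wt U_0$ gives $\E\ip{\wt U_0+\Delta}{\wt U_0}=p+1$. By part (a), $\E\|\wt U_0\|_F^2\sim p$, and then
\begin{equation}\label{var0}
\E\|\wt\sg_0\|_F^2\sim p\delta^2,\qquad-\E\ip{\wt\om_0}{\wt\sg_0}\sim p\delta^2 .
\end{equation}
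The first relation gives the Bayes risk under $w$, and so proves the lower bound for $\cM_n^F$.

Now let $\pi$ have maximum P-risk at most $2p\delta^2$; for other priors there is nothing to prove. By conditional independence,
\[
\E\|\sg-\sg_0\|_F^2\ge\E\|\wt\sg\|_F^2+\E\|\wt\sg_0\|_F^2 .
\]
It therefore suffices to show that $\E\|\wt\sg\|_F^2\ge(1-o(1))p\delta^2$.

A small Frobenius loss does not prevent a few eigenvalues of $\sg$ from being close to zero. To handle these, define
\[
f(x)=(4\rho-|x-1+2\rho|)_+,\qquad b(x)=1/\max(x,1-6\rho),\qquad T=f(\sg)-f(\sg_0).
\]
The function $f$ is $1$-Lipschitz, and $b$ is $(1-6\rho)^{-2}$-Lipschitz. Also $f(\sg_0)=(1+2\rho)I-\sg_0$.

Consider first an arbitrary compactly supported prior. Lemma \ref{lem:ibp}(c), with $\Psi$ the identity, and conditional independence give
\[
\E\ip{\wt\om}{f(\sg)}=-\E\ip{\wt\om_0}{\wt\sg_0}+\delta\,\E\ip\Gamma T .
\]
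The matrices $N=\om-b(\sg)$ and $f(\sg)$ are positive semidefinite, and $Nf(\sg)=0$. Thus
\[
\E_S\ip{\wt N}{f(\sg)}=-\ip{\E_SN}{\E_Sf(\sg)}\le0 .
\]
It follows that
\begin{equation}\label{bf}
\E\ip{b(\sg)-\E_Sb(\sg)}{f(\sg)}\ge-\E\ip{\wt\om_0}{\wt\sg_0}+\delta\,\E\ip\Gamma T .
\end{equation}
Only bounded functions of $\sg$ occur in \eqref{bf}. Restrict $\pi$ to compact sets increasing to $\cC_p$ and use dominated convergence, with $n$ fixed. This shows that \eqref{bf} holds for $\pi$ itself.

By \eqref{lip}, $\E\|T\|_F^2\le2p\delta^2$. So Lemma \ref{lem:ibp}(a) and \eqref{var0} show that the right side of \eqref{bf} is $(1+o(1))p\delta^2$. Let $\sg'$ be a second, conditionally independent posterior draw. By \eqref{lip}, the left side of \eqref{bf} equals
\[
\tfrac12\E\ip{b(\sg)-b(\sg')}{f(\sg)-f(\sg')}\le(1-6\rho)^{-2}\,\E\|\wt\sg\|_F^2 .
\]
Since $\rho\to0$, the proof is complete.
\end{proof}

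\section{Proof of Theorem \ref{thm:general}}

We use Ky Fan's inequality \cite{Fan}. Let $\mathcal P$ be a nonempty compact convex subset of a Hausdorff topological vector space. Suppose that $\phi:\mathcal P\times\mathcal P\to\mathbb R$ is quasi-concave in its first argument and lower semicontinuous in its second. Then some $\pi\in\mathcal P$ satisfies $\sup_\mu\phi(\mu,\pi)\le\sup_\mu\phi(\mu,\mu)$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\mathcal P$ be the set of probability measures on $\cC^*$. It is convex, and it is compact and metrizable in the weak topology. Define
\[
\phi(\mu,\pi)=\int\E_{\sg_0}\E^\pi(\|\sg-\sg_0\|_*^2\mid\bfX_n)\,\mu(d\sg_0).
\]
This is affine in $\mu$. For fixed data the likelihood is positive and continuous on $\cC^*$, so the posterior expected loss is continuous in $\pi$. That loss is also uniformly bounded. By dominated convergence, $\phi$ is continuous in $\pi$. Ky Fan's inequality therefore gives a prior whose maximum P-risk is at most $\sup_\mu\phi(\mu,\mu)$.

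If $\sg_0$ is drawn from $\mu$ and the prior is also $\mu$, then $\sg$ and $\sg_0$ are independent and identically distributed given the data. For every estimator $\hat\sg$,
\[
\phi(\mu,\mu)\le2\,\E\|\sg-\hat\sg\|_*^2+2\,\E\|\sg_0-\hat\sg\|_*^2=4\,\E\|\sg_0-\hat\sg\|_*^2 .
\]
The right side is at most four times the maximum risk of $\hat\sg$. For the Frobenius norm,
\[
\phi(\mu,\mu)=2\,\E\|\sg_0-\E(\sg_0\mid\bfX_n)\|_F^2\le2\,\E\|\sg_0-\hat\sg\|_F^2 .\qedhere
\]
\end{proof}

\end{document}
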